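\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sz}{Sz}
\newcommand{\F}{\mathbb{F}}

\title[Products of non-conjugate maximal subgroups]{Every finite non-soluble
group has two non-conjugate maximal subgroups whose product has density at
most $3/7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

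\begin{document}

\begin{abstract}
It was recently proved that a finite group is soluble if $G=AB$ for all
non-conjugate maximal subgroups $A,B$. We show that $|AB|>\frac37|G|$ already
suffices, and we determine the groups that attain this constant. More
generally, a non-abelian chief factor $S^k$ forces a pair with
$|AB|\leq\beta(S)^k|G|$. Here $\beta(S)=|S|^{-1/5}$ unless $S$ is
$\PSL(3,2)$, $\PSL(5,2)$ or alternating, and $\beta(S)$ is an explicit rational
number in those cases. For every $k$, the bound is attained for infinitely many
alternating groups and is asymptotically attained for a family of symplectic
groups. The proof combines an orbit estimate in product action with a root
count for pairs of parabolic subgroups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We first recall the question and its known answer, then state the optimal
quantitative form and describe what its proof uses. All groups are finite.

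Ore \cite{Ore} proved that a soluble group is the product of any two
non-conjugate maximal subgroups. Monakhov's Problem 10.34 in the Kourovka
Notebook \cite{Kourovka} asks whether a non-soluble group can share this
property. It cannot \cite{Sater,LiYang}. This leaves a quantitative question:
\begin{quote}
\emph{How close can a non-soluble group come to satisfying Ore's theorem?}
\end{quote}

Call $\delta(A,B):=|AB|/|G|$ the \emph{density} of a pair of subgroups of $G$,
and put
\[
 \mu(G):=\min\{\delta(A,B): A,B\text{ non-conjugate maximal subgroups of }G\},
\]
with $\mu(G)=1$ if there is no such pair. For a non-abelian simple group $S$
define
\[
\beta(S):=
\begin{cases}
 \ell\big/\binom{n}{\ell-1} & \text{if } S\cong A_n,\text{ where }
   \ell=\lfloor (n-1)/2\rfloor,\\
 3/7 & \text{if } S\cong\PSL(3,2),\\
 7/155 & \text{if } S\cong\PSL(5,2),\\
 |S|^{-1/5} & \text{otherwise.}
\end{cases}
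\]

\begin{theorem}[Main theorem]\label{thm:main}
If $G$ has a chief factor $S^k$ with $S$ non-abelian simple, then $G$ has
non-conjugate maximal subgroups $A,B$ with
\[
 |AB|\leq\beta(S)^k\,|G|.
\]
In particular, if $|AB|>\frac37|G|$ for all non-conjugate maximal subgroups
$A,B$ of $G$, then $G$ is soluble.
\end{theorem}

None of the four lines in the definition of $\beta$ can be improved as it
stands.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $k\geq1$.
\begin{enumerate}
\item For infinitely many primes $n$, $\mu(S_n\wr C_k)=\beta(A_n)^k$.
\item $\mu(\PSL(3,2))=3/7$ and $\mu(\PSL(5,2))=7/155$.
\item Let $S=\Sp(4,q)$, where $q=2^{2^a}$ and $a\geq1$, and let $X$ be the
extension of $S$ by its field automorphisms. Then
$\mu(X\wr C_k)/\beta(S)^k\to1$ as $a\to\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Extremal groups]\label{thm:extremal}
Let $G$ be non-soluble, with soluble radical $R$. If $G/R\cong\PSL(3,2)$ and
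$G$ has no quotient of the form $3^7{:}\PSL(3,2)$ or $7^5{:}\PSL(3,2)$ with
irreducible action, then $\mu(G)=3/7$. Otherwise $\mu(G)\leq2/5$.
\end{theorem}

The value $2/5$ occurs for $S_5$. Thus the three largest values of $\mu$ are
$1$, $3/7$ and $2/5$.

The earlier results assert that $\mu(G)<1$ for non-soluble $G$. Tikhonenko and
Tyutyanov \cite{TT} proved this for almost simple groups, and they mention an
announcement of the general case by Zenkov. Sater \cite{Sater} proved the
general case by a $p$-adic obstruction. Li and Yang \cite{LiYang} proved it by
lifting non-factorizing pairs from an almost simple group to a product socle;
we know their preprint only through its description in \cite{Sater}. We use
none of these theorems, so Theorem~\ref{thm:main} also reproves them.

\subsection*{Proof mechanism}
A chief factor $S^k$ determines an almost simple group $X$ with socle $S$. Two
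core-free maximal subgroups of $X$ give two maximal subgroups of $G$ through
the product action. A density is the relative size of an orbit, and the orbit
we need lies in the $k$-th Cartesian power of an orbit for $X$. The group
permuting the coordinates therefore costs nothing. This avoids the factor $k!$
that obstructs an estimate by subgroup orders \cite[Remark~4.3]{Sater}.

It then suffices to find one pair of small density in each $X$. For most
groups of Lie type, two parabolic subgroups have density at most $q^{-e}$,
where $e$ counts certain roots and is at least one fifth of the dimension. The
groups left over have small rank or are alternating or sporadic.

\subsection*{Contribution and dependence}
The new results are the density bounds, their sharpness and the description of
the extremal groups. The construction of maximal subgroups in product action is
classical \cite{Kovacs}, and its application to Monakhov's problem is due to
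\cite{Sater,LiYang}. Flag parabolics are used against graph automorphisms in
\cite{Sater}, and a few of our pairs in small rank also occur there. We rely on
the classification of finite simple groups and on published lists of maximal
subgroups. No new machine computation is involved.

\section{Reduction to the almost simple coordinate group}\label{sec:reduction}

This section passes from a chief factor to an almost simple group while keeping
control of densities. If $A$ is the stabilizer of a point $\omega$ of a
transitive $G$-set $\Omega$, then
\begin{equation}\label{eq:orbit}
 \delta(A,B)=|\omega^B|/|\Omega|.
\end{equation}
So the densities of $A$ with the conjugates of $B$ are the relative sizes of
the $B$-orbits on $\Omega$. Taking preimages shows that $\mu(G)\leq\mu(G/K)$ for
$K\trianglelefteq G$.

\begin{lemma}[Ore]\label{lem:ore}
\begin{enumerate}
\item Maximal subgroups with different cores have density $1$.
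\item Suppose that $G$ has a core-free maximal subgroup and an abelian minimal
normal subgroup $E$. Then $C_G(E)=E$, and the core-free maximal subgroups are
the complements of $E$. They are all conjugate if $G/E$ is trivial or has
non-trivial soluble radical.
\item If $G$ is soluble, then $\mu(G)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) One of the cores is not contained in the other subgroup, and so supplements
it. (2) The first sentence of the conclusion is standard. Let $E$ be a
$p$-group. As $G/E$ acts faithfully and irreducibly on $E$, an abelian minimal
normal subgroup $Y/E$ of $G/E$ is an $r$-group with $r\neq p$. Each complement
$H$ is the normalizer of the Sylow $r$-subgroup $H\cap Y$ of $Y$, so Sylow's
theorem applies. Part (3) follows from (1) and (2).
\end{proof}

\begin{definition}
For $X$ almost simple, $\mu^*(X)$ is the least density of a pair of
non-conjugate core-free maximal subgroups of $X$.
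\end{definition}

Such pairs always exist, as the proof of Proposition~\ref{prop:coverage} shows.
A core-free maximal subgroup of $X$ meets the socle non-trivially
\cite{LPS88}, and hence is the normalizer of that intersection.

\begin{proposition}[Lifting densities]\label{prop:lift}
Let $S^k$ be a non-abelian chief factor of $G$. Let $X$ be the group of
automorphisms induced on one simple factor by its normalizer. Then
$\mu(G)\leq\mu^*(X)^k$.
\end{proposition}

\begin{proof}
After factoring out the centralizer of the chief factor, we may assume that it
is a minimal normal subgroup $N=N_1\times\dots\times N_k$ with $C_G(N)=1$. The
standard embedding \cite[Lemma~2.5]{Sater} gives
$N=S^k\leq G\leq X\wr\Sym(k)$, where the first projection
$\pi\colon N_G(N_1)\to X$ is onto.

Let $A_0,B_0$ be core-free maximal subgroups of $X$ realizing $\mu^*(X)$, and
put $V=A_0\cap S$, $W=B_0\cap S$. Define
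\[
 A=G\cap(A_0\wr\Sym(k)),\qquad B=G\cap(B_0\wr\Sym(k)).
\]
Let $\Omega$ be the coset space of $A_0$ in $X$, with base point $\omega$. Then
$A$ is the stabilizer of $(\omega,\dots,\omega)$ in the product action of $G$ on
$\Omega^k$. Since $N$ is transitive, $G=AN$ and $A\cap N=V^k$. Likewise $G=BN$
and $B\cap N=W^k$.

\emph{Step 1 (maximality).} The group $\pi(N_A(N_1))$ supplements $S$ in $X$ and
lies between $V$ and $A_0$, so it equals $A_0$. Let $A\leq H\leq G$ and
$T=H\cap N$. Then $\pi(T)$ contains $V$ and is normalized by $A_0$, so it is $V$
or $S$. Note that $A$ permutes the $N_i$ transitively. If $\pi(T)=V$, all
projections of $T$ have order $|V|$, whence $T=V^k$ and $H=A$. If $\pi(T)=S$,
then $T\cap N_1$ is a normal subgroup of $N_1$ containing $V\neq1$. So $T=N$ and
$H=G$. Thus $A$ is maximal, and similarly so is $B$.

\emph{Step 2 (non-conjugacy).} As $G=AN$, every conjugate of $A$ is an
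$N$-conjugate. If $B$ were one, then $V$ and $W$ would be conjugate in $S$, and
so would their normalizers $A_0$ and $B_0$.

\emph{Step 3 (density).} The $B$-orbit of $(\omega,\dots,\omega)$ lies in
$(\omega^{B_0})^k$. By \eqref{eq:orbit}, $\delta(A,B)\leq\delta(A_0,B_0)^k$.
\end{proof}

\section{Density estimates in almost simple groups}\label{sec:estimates}

We now set up the estimates used in the case analysis. From here on $X$ is
almost simple with socle $S$, and $x=|X:S|$.

If $V$ is maximal in $S$ and its $S$-class is $X$-stable, then by the Frattini
argument $N_X(V)$ is a core-free maximal subgroup of $X$ meeting $S$ in $V$.
Two different such classes give non-conjugate subgroups of $X$. We often name a
maximal subgroup of $X$ by its intersection with $S$.

\begin{lemma}[Order and Sylow bounds]\label{lem:order}
Let $A,B$ be core-free maximal subgroups of $X$, and put $V=A\cap S$,
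$W=B\cap S$. Then
\begin{equation}\label{eq:order}
 \delta(A,B)=\frac{x\,|V|\,|W|}{|A\cap B|\,|S|}.
\end{equation}
For any prime $p$, after replacing $B$ by a suitable conjugate,
\begin{equation}\label{eq:sylow}
 \delta(A,B)\leq\frac{x_{p'}\,|V|_{p'}\,|W|_{p'}}{|S|_{p'}}.
\end{equation}
\end{lemma}

\begin{proof}
The first formula holds because $|A|=x|V|$ and $|B|=x|W|$. For the second,
arrange that Sylow $p$-subgroups of $A$ and $B$ lie in one Sylow $p$-subgroup of
$X$. Then $|A\cap B|\geq|A|_p|B|_p/|X|_p$.
\end{proof}

Suppose next that $S$ is of Lie type over $\F_q$ and is not the Tits group. Let
$D$ be the dimension of the corresponding simple algebraic group. For the Suzuki
and Ree families only, in this section and in \S\ref{sec:generic}, $q$ denotes
the square root of the field size. The order formulas \cite{ATLAS} give
\begin{equation}\label{eq:dim}
 |S|<q^D .
\end{equation}

Let $\Gamma$ be the following group of permutations of the Dynkin diagram of the
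algebraic group. If $S$ is twisted, $\Gamma$ is generated by the twist. If $S$
is untwisted, $\Gamma$ is the group induced by $X$, where we include the
exceptional symmetries of $B_2$, $F_4$ and $G_2$. For a $\Gamma$-invariant set
$I$ of nodes, let $P_I$ be the standard parabolic subgroup of $S$ obtained by
deleting $I$. These subgroups represent the $X$-stable classes of parabolic
subgroups \cite{Carter,GLS3}. Let $e(I,J)$ be the number of positive roots whose
support meets both $I$ and $J$.

\begin{lemma}[Parabolic bound]\label{lem:parabolic}
If $I$ is a $\Gamma$-orbit, then $N_X(P_I)$ is a core-free maximal subgroup of
$X$. If $J$ is another $\Gamma$-orbit, then $N_X(P_I)$ and $N_X(P_J)$ are
non-conjugate and have density at most $q^{-e(I,J)}$.
\end{lemma}

\begin{proof}
\emph{Maximality and non-conjugacy.} Let $Y$ be the normalizer in $X$ of the
standard Borel subgroup. Then $X=SY$ and $N_X(P_I)=P_IY$. An overgroup of $P_IY$
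meets $S$ in a $Y$-invariant standard parabolic. This parabolic comes from
deleting a $\Gamma$-invariant subset of $I$, so it is $P_I$ or $S$. Distinct
standard parabolics are not conjugate in $S$, which gives non-conjugacy.

\emph{Density.} Both normalizers contain $Y$, so by \eqref{eq:order} their
density is $|P_IP_J|/|S|$. Write $P_I=LU$ for the standard Levi decomposition
and $P_I^-=LU^-$ for the opposite parabolic. Since $U\leq P_J$, we have
$P_IP_J=LP_J$. The parabolics $P_I^-$ and $P_J$ share a maximal torus, so
\[
 P_I^-\cap P_J=(L\cap P_J)(U^-\cap P_J)
\]
\cite[Ch.~2]{DM}. The roots occurring in $U^-$ but not in $U^-\cap P_J$ are the
negative roots whose support meets both $I$ and $J$. Hence
$|U^-:U^-\cap P_J|=q^{e(I,J)}$, and
\[
 |S|\geq|P_I^-P_J|=|U^-:U^-\cap P_J|\cdot|L:L\cap P_J|\cdot|P_J|
 =q^{e(I,J)}|P_IP_J|. \qedhere
\]
\end{proof}

\section{Two representative applications}\label{sec:applications}

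The two arguments below deal with all groups of large degree or large rank.

\subsection{Nested subsets: alternating groups}

\begin{proposition}\label{prop:alt}
If $S=A_n$, then $\mu^*(X)\leq\beta(A_n)$.
\end{proposition}

\begin{proof}
Suppose $X\leq S_n$. The stabilizer of a $j$-set is maximal for $1\leq j<n/2$
\cite{LPS87}. Take the stabilizers of an $(\ell-1)$-set and of an $\ell$-set
containing it. By \eqref{eq:orbit} their density is at most
$\ell/\binom n{\ell-1}$.

Otherwise $n=6$ and $X$ is $\PGL(2,9)$, $M_{10}$ or $\Aut(A_6)$. The stabilizers
of a point and of an unordered pair of points of the projective line over $\F_9$
are maximal \cite{ATLAS}. Taking the point in the pair gives density
$2/10<1/3=\beta(A_6)$.
\end{proof}

\subsection{Root counts: generic groups of Lie type}\label{sec:generic}

\begin{proposition}\label{prop:generic}
If the type of $S$ and the group $\Gamma$ appear in Table~\ref{tab:roots}, then
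$\mu^*(X)<|S|^{-1/5}$.
\end{proposition}

\begin{table}[htbp]
\small
\begin{tabular}{@{}llllll@{}}
\toprule
Type & $\Gamma$ & $I,\ J$ & $i$ & $e(I,J)$ & $D$\\
\midrule
$A_{n-1}$, $n\geq9$ & $1$ & $\{i\},\{i+1\}$ & $\lfloor(n-1)/2\rfloor$
 & $i(n-i-1)$ & $n^2-1$\\
$A_{n-1}$, $n\geq4$ & $\neq1$ & orbits of $i$, $i+1$ & $\lfloor n/3\rfloor$
 & $i(2n-3i-2)$ & $n^2-1$\\
$B_n,C_n$, $n\geq2$ & $1$ & $\{i\},\{i+1\}$ & $\lceil n/2\rceil$
 & $i(4n-3i-1)/2$ & $2n^2+n$\\
$D_n$, $n\geq5$ & any & $\{i\},\{i+1\}$ & $\lfloor n/2\rfloor$
 & $i(4n-3i-3)/2$ & $2n^2-n$\\
$D_4$ & $\neq1$ & $\{2\}$, non-trivial orbit & & $7$ or $8$ & $28$\\
$G_2$ & $1$ & $\{1\},\{2\}$ & & $4$ & $14$\\
$F_4$ & $1$ & $\{2\},\{3\}$ & & $18$ & $52$\\
$F_4$ & $\neq1$ & $\{1,4\},\{2,3\}$ & & $18$ & $52$\\
$E_6$ & any & $\{2\},\{4\}$ & & $20$ & $78$\\
$E_7$ & $1$ & $\{3\},\{4\}$ & & $45$ & $133$\\
$E_8$ & $1$ & $\{4\},\{5\}$ & & $100$ & $248$\\
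\bottomrule
\end{tabular}
\caption{Parabolic pairs, with Bourbaki's numbering of the nodes.}
\label{tab:roots}
\end{table}

\begin{proof}
\emph{Root counts.} Let $\nu(K)$ be the number of positive roots of the diagram
with the nodes $K$ deleted. The entries of the table come from
\[
 e(I,J)=\nu(\varnothing)-\nu(I)-\nu(J)+\nu(I\cup J).
\]
By Lemma~\ref{lem:parabolic} and \eqref{eq:dim}, it suffices to check that
$5e\geq D$. This is visible in the last seven rows.

\emph{Classical rows.} The difference $5e-D$ takes the following values.
\begin{itemize}
\item Row 1: $(n-1)(n-9)/4$ for odd $n\geq9$, and $(n^2-10n+4)/4$ for even
$n\geq10$.
\item Row 2: $6i^2-10i+1$ for $n=3i$, $i\geq2$; $6i^2-6i$ for $n=3i+1$; and
$6i^2-2i-3$ for $n=3i+2$.
\item Row 3: $9i(i-1)/2$ for $n=2i$, and $(9i^2-13i-2)/2$ for $n=2i-1$,
$i\geq2$.
\item Row 4: $(9i^2-11i)/2$ for $n=2i$, $i\geq3$, and $(9i^2-7i-2)/2$ for
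$n=2i+1$, $i\geq2$.
\end{itemize}
All are non-negative.
\end{proof}

\section{Classification coverage and proof of the main theorem}
\label{sec:coverage}

We now collect the cases. The short calculations for groups of small rank and
for sporadic groups are in the two appendices.

\begin{proposition}[Coverage]\label{prop:coverage}
Every almost simple group $X$ with socle $S$ satisfies $\mu^*(X)\leq\beta(S)$.
Moreover $\mu^*(X)\leq2/5$ unless $X\cong\PSL(3,2)$.
\end{proposition}

\begin{proof}
Alternating socles are treated in Proposition~\ref{prop:alt}, and the sporadic
groups and the Tits group in Appendix~\ref{app:sporadic}. The derived groups of
$\Sp(4,2)$, $G_2(2)$ and ${}^2G_2(3)$ are $A_6$, $\PSU(3,3)$ and $\PSL(2,8)$.
Proposition~\ref{prop:generic} covers all groups of Lie type except the
following:
\begin{itemize}
\item $\PSL(2,q)$, $\PSU(3,q)$, $\Sz(q)$ and ${}^2G_2(q)$: see \S\ref{app:rank1};
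\item $\PSL(3,q)$: see \S\ref{app:l3};
\item $\PSL(n,q)$ with $4\leq n\leq8$ and $\Gamma=1$: see \S\ref{app:ln};
\item $P\Omega^+(8,q)$ with $\Gamma=1$, and $\Sp(4,2^f)$ and $G_2(3^f)$ with
$\Gamma\neq1$: see \S\ref{app:rest}.
\end{itemize}
For $S=\PSL(5,2)$ with $\Gamma\neq1$, row 2 of Table~\ref{tab:roots} gives
density at most $2^{-5}<7/155$. This proves the first assertion.

We have $\beta(A_5)=2/5$ and $\beta(A_6)=1/3$. For $n\geq7$ we have
$\beta(A_n)\leq\ell/\binom n2\leq1/n$. Every other simple group except
$\PSL(3,2)$ has order at least $504$, so it has $\beta(S)<1/3$. Finally,
$\mu^*(\PGL(2,7))\leq1/4$ by \S\ref{app:rank1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:lift} and~\ref{prop:coverage} give
$\mu(G)\leq\beta(S)^k$. The last assertion follows because $\beta(S)\leq3/7$ for
every $S$.
\end{proof}

\begin{corollary}\label{cor:size}
Suppose that $\mu(G)\geq1/t$, and let $S^k$ be a non-abelian chief factor of
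$G$. Then $|S^k|\leq t^5$ unless $S$ is $\PSL(3,2)$, $\PSL(5,2)$ or alternating.
In all cases
\[
 |S^k|\leq t^{(1+o(1))\log_2\log t}\qquad(t\to\infty).
\]
Both exponents are best possible.
\end{corollary}

\begin{proof}
From $\beta(S)^{-k}\leq t$ we get $|S^k|\leq t^c$, where
$c=\log|S|/\log(1/\beta(S))$. This equals $5$ generically and is bounded for the
two exceptional groups. For $S=A_n$ we have $\log(1/\beta(S))\sim n\log2$, so
$c\sim\log_2n$ and $n=O(\log t)$. Optimality follows from parts (1) and (3) of
Theorem~\ref{thm:sharp}, proved next.
\end{proof}

\section{Sharpness and the extremal groups}\label{sec:sharp}

A lower bound for $\mu$ has to account for every pair of maximal subgroups. We
begin with wreath products for which Proposition~\ref{prop:lift} loses nothing.

\begin{lemma}\label{lem:wreath}
If $X/S$ is soluble and non-trivial, then $\mu(X\wr C_k)=\mu^*(X)^k$.
\end{lemma}

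\begin{proof}
Put $G=X\wr C_k$. Its unique minimal normal subgroup is $N=S^k$, and $G/N$ is
soluble. By Lemma~\ref{lem:ore}, only pairs of core-free maximal subgroups can
have density less than $1$.

Let $H$ be core-free and maximal, so that $HN=G$. Put $H_0=H\cap X^k$; then
$H_0N=X^k$. After conjugating by an element of $X^k$, we may assume that $H$
contains $h=(y,1,\dots,1)c$, where $c$ generates $C_k$. Let $Y$ be the first
projection of $H_0$. Since $h^k=(y,\dots,y)$, we have $y\in Y$. Conjugation by
$h$ now shows that every projection of $H_0$ equals $Y$. Thus $H\leq Y\wr C_k$
and $YS=X$.

\emph{The projection is proper.} Suppose $Y=X$. Each projection of $T=H\cap N$
is normal in $X$ with soluble quotient, so it equals $S$. Since $T\neq N$,
Scott's lemma \cite{Scott} gives two coordinates on which $T$ projects to
$\{(s,s^\varphi):s\in S\}$ for some $\varphi\in\Aut(S)$. A pair $(a,b)\in X^2$
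normalizing this group has $b=a^\varphi$, so $a\in S$ if and only if $b\in S$.
This contradicts $H_0N=X^k$, because $X\neq S$.

\emph{Densities.} It follows that $H=Y\wr C_k$, with $Y$ core-free and maximal
in $X$. If $A_0\wr C_k$ and $B_0\wr C_k$ are non-conjugate, then so are $A_0$
and $B_0$. Each orbit of $B_0\wr C_k$ on $(X/A_0)^k$ contains a product of $k$
orbits of $B_0$. Hence $\mu(G)\geq\mu^*(X)^k$, and Proposition~\ref{prop:lift}
gives equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(1) Let $n>23$ be a prime that is not of the form $(q^d-1)/(q-1)$ with $q$ a
prime power. Only $O(\sqrt y\log y)$ primes up to $y$ have that form, so there
are infinitely many such $n$. By Burnside's theorem on prime degree and
\cite{Guralnick}, a transitive subgroup of $S_n$ contains $A_n$ or lies in a
conjugate of $\AGL(1,n)$. So a core-free maximal subgroup of $S_n$ is conjugate
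to $\AGL(1,n)$ or to the stabilizer of a $j$-set with $1\leq j\leq\ell$.

Let $i<j\leq\ell$. Any $i$-set meets a given $j$-set, or its complement, in a
non-empty proper subset. Its orbit under the stabilizer of the $j$-set therefore
has length at least $j$. The density is at least $u_j:=j/\binom n{j-1}$. Since
$u_{j+1}/u_j=(j+1)/(n-j+1)\leq1$ for $j<\ell$, we get
$u_j\geq u_\ell=\beta(A_n)$.

Every orbit of $\AGL(1,n)$ on $j$-sets has length at least $n$, which gives
density at least
\[
 n\Big/\binom n\ell=\frac{n}{n-\ell+1}\,\beta(A_n)\geq\beta(A_n).
\]
Thus $\mu^*(S_n)=\beta(A_n)$, and Lemma~\ref{lem:wreath} applies.

(2) The maximal subgroups of $\PSL(3,2)$ are the point stabilizers, the line
stabilizers and the subgroups $7{:}3$. The last are transitive on points and on
lines, and a line stabilizer has orbits of lengths $3$ and $4$ on points.

The maximal subgroups of $\PSL(5,2)$ are the subspace stabilizers and the
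subgroups $31{:}5$ \cite{ATLAS}. A pair involving a subgroup of index $31$ has
density at least $2/31>7/155$. The orbits of $31{:}5$ on the $155$ subspaces of
dimension $2$, or of dimension $3$, have length at least $31$. The stabilizer of
a $3$-space has orbits of lengths $7$, $84$ and $64$ on $2$-spaces.

(3) Put $q=s^2$. By \cite[Table~8.14]{BHRD}, $S$ has exactly seven classes of
maximal subgroups:
\[
 P_1,\ P_2;\qquad \Sp(2,q)\wr2,\ \mathrm O^+(4,q);\qquad
 \Sp(2,q^2){:}2,\ \mathrm O^-(4,q);\qquad \Sp(4,s).
\]
Here $P_1$ fixes a point and $P_2$ a totally isotropic line. The graph--field
automorphism swaps the two classes in each of the first three pairs. The
core-free maximal subgroups of $X$ are the normalizers of these subgroups, so
\eqref{eq:orbit} gives $\mu^*(X)\geq\mu(S)$. Let $V,W$ be non-conjugate maximal
subgroups of $S$. We claim that
\begin{equation}\label{eq:sp4}
 \delta(V,W)\geq\frac{q-1}{q(q^2+1)}.
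\end{equation}
Fix an $\F_s$-basis $1,\theta$ of $\F_q$.

\emph{Orbits on vectors.} Every listed group except $P_1$ has all its orbits on
non-zero vectors of length at least $q^2-1$. This is clear for $P_2$,
$\Sp(2,q)\wr2$ and $\Sp(2,q^2){:}2$. For $\mathrm O^\pm(4,q)$, Witt's theorem
shows that the lengths are $q^3\mp q$ and $(q^2\mp1)(q\pm1)$. For $\Sp(4,s)$,
write the vector as $v_1+\theta v_2$ with $v_i\in\F_s^4$, and use transitivity
on the $q^2-1$ non-zero vectors of $\F_s^4$.

\emph{One subgroup is parabolic.} By symmetry take $V=P_1$. Each orbit of $W$ on
the $(q+1)(q^2+1)$ points has length at least $q+1$. So
$\delta(V,W)\geq1/(q^2+1)$.

\emph{Neither subgroup is parabolic.} By symmetry take $V$ to be the stabilizer
of a quadratic form $Q$ that polarizes to the symplectic form. Its index is
$q^2(q^2\pm1)/2$, so it suffices to show that $|Q^W|\geq q(q-1)/2$.
\begin{itemize}
\item If $W=\mathrm O(Q')$, then $Q=Q'+(v,\cdot)^2$ for a unique $v\neq0$. Hence
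$|Q^W|=|v^W|\geq q^2-1$.
\item If $W=\Sp(2,q)\wr2$, the restriction of $Q$ to one summand has
$q(q\pm1)/2$ images under $\Sp(2,q)$.
\item If $W=\Sp(2,q^2){:}2$, then $\Sp(2,q^2)$ is transitive on non-zero vectors
and so does not fix $Q$. Its proper subgroups have index at least $q^2+1$.
\item If $W=\Sp(4,s)$, write the restriction of $Q$ to $\F_s^4$ as
$Q_1+\theta Q_2$, with $Q_i$ taking values in $\F_s$. The form $Q_1$ polarizes
to the symplectic form, so it has $s^2(s^2\pm1)/2$ images under $W$.
\end{itemize}

This proves \eqref{eq:sp4}. Both its right-hand side and $\beta(S)$ are
asymptotic to $q^{-2}$. Lemma~\ref{lem:wreath} and
Proposition~\ref{prop:coverage} finish the proof.
\end{proof}

Taking $n=5$ in the orbit count of part (1) gives $\mu(S_5)=2/5$, since the
transitive subgroups of $S_5$ also contain $A_5$ or lie in a conjugate of
$\AGL(1,5)$.

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
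Put $L=\PSL(3,2)$.

\emph{Cohomology.} We need the faithful irreducible $\F_pL$-modules $E$ with
$H^1(L,E)\neq0$. Here $p\in\{2,3,7\}$, and we use the known modular
representations of $L$ \cite{ABC}. For $p=2$, the faithful irreducible modules
have dimension $3$, $3$ and $8$, and the last is projective. For $p=3$ and
$p=7$, the projective cover of the trivial module is uniserial, with factors of
dimensions $1,7,1$ and $1,5,1$ respectively. So $|E|\in\{2^3,3^7,7^5\}$. In the
last two cases $E$ is the unique irreducible module of its order, and
$H^1(L,E)\neq0$ does hold.

\emph{Suppose that $\mu(G)>2/5$.} Since $(3/7)^2<2/5$,
Propositions~\ref{prop:lift} and~\ref{prop:coverage} show that every non-abelian
chief factor is isomorphic to $L$, and that $G$ induces only inner automorphisms
on it. The socle of $G/R$ has trivial centralizer, so $G/R$ is a direct power of
$L$.

In $L\times L$, the diagonal and the graph of the inverse-transpose automorphism
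are non-conjugate maximal subgroups. Their intersection contains the six
permutation matrices, so their density is at most $1/6$. Hence $G/R\cong L$.

In $3^7{:}L$ and $7^5{:}L$, the normal abelian subgroup has two non-conjugate
complements. They are maximal and have density at most $168/3^7<2/5$. So neither
group is a quotient of $G$.

\emph{Suppose conversely that $G$ has the stated structure.} Let $A,B$ be
non-conjugate maximal subgroups. We show that $\delta(A,B)\geq3/7$. By
Lemma~\ref{lem:ore}(1) we may assume that they have the same core, and we factor
it out. If the soluble radical is now trivial, the group is $L$, and
Theorem~\ref{thm:sharp}(2) applies.

Otherwise $A$ and $B$ are non-conjugate complements to an abelian minimal normal
subgroup $E$. By Lemma~\ref{lem:ore}(2), $A$ is non-trivial with trivial soluble
radical, so $A\cong L$. Also $H^1(L,E)\neq0$, so the hypothesis forces $|E|=8$.
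Now $B\cong L$ fixes none of the eight cosets of $A$, and it has no proper
subgroup of index less than $7$. It is therefore transitive on these cosets, and
$\delta(A,B)=1$.

Thus $\mu(G)\geq3/7$, and Theorem~\ref{thm:main} gives equality.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The converse of Ore's theorem holds with a gap: $\mu(G)$ is either $1$ or at
most $3/7$. A positive lower bound on $\mu(G)$ bounds every non-abelian chief
factor, at the rates given in Corollary~\ref{cor:size}. The function $\beta$ is
optimal in the sense of Theorem~\ref{thm:sharp}; it is not the exact value of
$\mu^*(X)$ for each individual $X$.

We have not treated the variant in which, for each two classes of maximal
subgroups, only the largest density of a pair of representatives is bounded
below. In $S_5$ these largest densities are all at least $3/5$, so a solubility
threshold for that variant cannot be smaller than $3/5$.

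\appendix

\section{The remaining groups of Lie type}\label{app:families}

Here $q=p^f$ is the field size. Socles isomorphic to alternating groups are
omitted. In each case we give the subgroups, a source for their maximality and
the density bound. Unless we say otherwise, the subgroups are maximal in $S$ and
their classes are $X$-stable.

\subsection{Rank one}\label{app:rank1}
The first subgroup is a point stabilizer in the natural $2$-transitive action,
except when $X=\PSL(2,11)$. The second preserves a small set containing that
point.

\emph{$\PSL(2,q)$, with $q=8$ or $q\geq11$.} If $X\neq\PSL(2,11)$, the
stabilizer in $X$ of a pair of points is maximal in $X$
\cite[Table~8.1]{BHRD}. The density is $2/(q+1)$, which is less than
$q^{-3/5}<|S|^{-1/5}$ because $(q+1)^2>32$. The same pair is maximal in
$\PGL(2,7)$ and has density $1/4$ there.

For $X=\PSL(2,11)$, take $A_5$ and $D_{12}$. Then \eqref{eq:sylow} with $p=2$
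gives $3/11$, and $11^5=161051>160380=3^5|S|$. The group $\PSL(2,7)$ itself is
treated as $\PSL(3,2)$ below.

\emph{$\PSU(3,q)$, with $q\geq3$.} The stabilizer of a non-isotropic point is
maximal \cite[Table~8.5]{BHRD}. It preserves the $q+1$ isotropic points
orthogonal to that point, out of $q^3+1$. The density is at most
$1/(q^2-q+1)<q^{-8/5}$, and $|S|<q^8$.

\emph{${}^2G_2(q)$, with $q\geq27$.} An involution centralizer is maximal
\cite{Kleidman88}. It preserves the $q+1$ fixed points of the involution, out of
$q^3+1$. The same bound results, and $|S|<q^7$.

\emph{$\Sz(q)$, with $q\geq8$.} The stabilizer $D_{2(q-1)}$ of a pair of points
is maximal \cite{Suzuki}. The density is $2/(q^2+1)<q^{-1}$, and $|S|<q^5$.

\subsection{The groups $\PSL(3,q)$}\label{app:l3}
We use \cite[Tables~8.3--8.4]{BHRD} and \cite{ATLAS}. Put $d=\gcd(3,q-1)$.

\emph{$q\geq5$.} Take the Singer normalizer, of order $3(q^2+q+1)/d$, and the
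split torus normalizer, of order $6(q-1)^2/d$. Since $x\leq2df$,
\eqref{eq:order} gives density at most $36f/(q^3(q+1))$. This is at most
$q^{-8/5}$, because $36f\leq q^{7/5}(q+1)$. The last inequality is direct for
$q=5,7$, and for $q\geq8$ it follows from $f\leq3q/8$ and $q^{7/5}>18$.

\emph{$q=4$.} Here $|S|=20160<10^5$ and $x\mid12$. Let $W=3^2{:}Q_8$ be the
normalizer of a Sylow $3$-subgroup; it is maximal of index $280$.

If $3\nmid x$, the $2$-group $X/S$ fixes one of the three classes of maximal
subgroups $A_6$. Such a subgroup contains $10$ of the $280$ Sylow $3$-subgroups
of $S$, which gives density at most $1/28$.

If $3\mid x$, then $X\geq\PGL(3,4)$. The normalizer in $X$ of $V=7{:}3$ is
maximal in $X$, although $V$ is not maximal in $S$. Now \eqref{eq:sylow} with
$p=3$ gives $4\cdot7\cdot8/2240=1/10$.

\emph{$q=3$.} Take $V=13{:}3$ and $W=S_4$. Then $|V||W|/|S|=1/6$, and
$6^5>5616=|S|$. If $x=2$, both normalizers, $13{:}6$ and $S_4\times2$, contain
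involutions outside $S$, and all such involutions are conjugate. So we may
arrange that $|A\cap B|\geq x$, and \eqref{eq:order} gives density at most $1/6$.

\emph{$q=2$.} For $X=S$, the stabilizers of an incident point and line have
density $3/7$. The other possibility is $X=\PGL(2,7)$, treated above.

\subsection{The groups $\PSL(n,q)$ with $4\leq n\leq8$ and $\Gamma=1$}
\label{app:ln}
Here $D=n^2-1$. Put $d=\gcd(n,q-1)$, so that $x\leq df$. Maximality is taken from
\cite[Tables~8.8, 8.18, 8.24, 8.35, 8.44]{BHRD}.

\emph{$n$ even, with $q\geq4$ if $n=4$.} Take the stabilizer of a decomposition
into two $(n/2)$-spaces and the stabilizer of one summand. There are more than
$q^{n^2/4}$ subspaces of dimension $n/2$. The density is less than
$2q^{-n^2/4}\leq q^{-D/5}$, since $n^2/4-D/5\geq1$.

\emph{$\PSL(4,3)$.} Take $(4\times A_6){:}2$ and $S_4\times S_4$ \cite{ATLAS}.
Then \eqref{eq:sylow} with $p=2$ gives $45\cdot9/47385=1/117$, and
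$117^5>6065280=|S|$.

\emph{$n\in\{5,7\}$ and $q\geq3$.} Let $V$ be the Singer normalizer, of order
$n(q^n-1)/(d(q-1))$. Then $x|V|<\frac32fnq^{n-1}$. Let $W$ be $\SO(n,3)$ if
$q=3$, $\SL(n,2)$ if $q=4$, and the split torus normalizer if $q\geq5$. In the
first two cases $d=1$, and in all three $W$ lies in a single class.

The preimage of $W$ in $\SL(n,q)$ has order less than $q^{D/2}$, while
$|\SL(n,q)|>\frac56q^D$. By \eqref{eq:order}, the density is less than
$2fnq^{n-1-D/2}$. This is less than $q^{-D/5}$, since $2fn\leq7q<q^3$ and
$3D/10-(n-1)>3$.

\emph{$n\in\{5,7\}$ and $q=2$.} Here $X=S$. Take the stabilizers of nested
subspaces of dimensions $(n-1)/2$ and $(n+1)/2$. For $n=5$ the density is
$7/155$. For $n=7$ it is $15/11811<1/787$, and $787^5>2^{48}>|S|$.

\subsection{Types $D_4$, $B_2$ and $G_2$}\label{app:rest}

\emph{$P\Omega^+(8,q)$, with $\Gamma=1$.} If $q=2$, take the stabilizers of a
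singular point and of a totally singular line through it. The density is
$3/135=1/45$, and $45^5=184528125>174182400=|S|$.

If $q\geq3$, the stabilizer of an orthogonal decomposition into two $4$-spaces
of plus type is maximal \cite[Table~8.50]{BHRD}. It preserves the $4(q+1)$
totally singular lines contained in the summands. There are more than $q^9$
totally singular lines in all. Pairing it with a line stabilizer gives density
less than $4(q+1)q^{-9}<q^{-6}$, and $D=28$.

\emph{$\Sp(4,2^f)$, with $f\geq2$ and $\Gamma\neq1$.} The normalizers in $X$ of
$(q+1)^2{:}D_8$ and $(q^2+1){:}4$ are maximal in $X$, and meet $S$ in these
groups \cite[Table~8.14]{BHRD}. Since $x\leq2f$, \eqref{eq:order} gives density
at most
\[
 \frac{64f}{q^4(q-1)^2}\leq q^{-2},
\]
and $D=10$.

\emph{$G_2(3^f)$, with $\Gamma\neq1$.} Let $V$ be a Borel subgroup, of order
$q^6(q-1)^2$. Its normalizer is maximal in $X$ by Lemma~\ref{lem:parabolic}. Let
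$W$ be the centralizer of an involution in a maximal torus of $V$. There is one
class of involutions, and $W$ is maximal of order $q^2(q^2-1)^2$
\cite{Kleidman88}.

The involution centralizes the torus and two positive root subgroups, so
$|V\cap W|\geq q^2(q-1)^2$. Since $x\leq2f$, \eqref{eq:order} gives density at
most $2f/(q^4+q^2+1)<q^{-3}$, and $D=14$.

\section{Sporadic groups and the Tits group}\label{app:sporadic}

We use the lists of maximal subgroups in \cite{ATLAS}, with the corrections
recorded in \cite{Wilson}. In every case $x\leq2$.

For $S=M_{22}$, take the stabilizers of a hexad and of a pair of points in it.
Their density is at most $15/231<1/15$, and $15^5>|S|$. For $S=M_{23}$, take the
stabilizers of a heptad and of a triple in it. Their density is at most
$35/1771<1/50$, and $50^5>|S|$.

For every other group, Table~\ref{tab:sporadic} names two non-isomorphic maximal
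subgroups $V,W$ of $S$. Each is the only class of maximal subgroups of its
isomorphism type, and so is $X$-stable. Apply \eqref{eq:sylow} with $p=2$,
except for $\mathrm{McL}$, where we use $p=3$. The resulting bound is at most
$1/m$, with $m$ as listed. The last column is an upper bound for $|S|^{1/5}$,
and it is smaller than $m$ in every row. Hence $\mu^*(X)<|S|^{-1/5}$.

\begin{table}[htbp]
\small
\begin{tabular}{@{}lllrr@{}}
\toprule
$S$ & $V$ & $W$ & $m$ & $|S|^{1/5}<$\\
\midrule
$M_{11}$ & $S_5$ & $2.S_4$ & $11$ & $7$\\
$M_{12}$ & $2^{1+4}{:}S_3$ & $4^2{:}D_{12}$ & $165$ & $10$\\
$M_{24}$ & $L_2(7)$ & $2^6{:}(L_3(2)\times S_3)$ & $180$ & $48$\\
$J_1$ & $7{:}6$ & $D_6\times D_{10}$ & $69$ & $12$\\
$J_2$ & $2^{1+4}{:}A_5$ & $2^{2+4}{:}(3\times S_3)$ & $35$ & $15$\\
$J_3$ & $2^{1+4}{:}A_5$ & $2^{2+4}{:}(3\times S_3)$ & $2907$ & $35$\\
$J_4$ & $43{:}14$ & $37{:}12$ & $10^9$ & $10^4$\\
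$\mathrm{HS}$ & $4^3{:}L_3(2)$ & $4.2^4{:}S_5$ & $275$ & $34$\\
$\mathrm{McL}$ & $3^4{:}M_{10}$ & $3^{1+4}{:}2S_5$ & $96$ & $62$\\
$\mathrm{Suz}$ & $2^{2+8}{:}(A_5\times S_3)$ & $2^{4+6}{:}3A_6$ & $9009$ & $214$\\
$\mathrm{Co}_3$ & $A_4\times S_5$ & $S_3\times L_2(8){:}3$ & $18975$ & $219$\\
$\mathrm{Co}_2$ & $2^{4+10}.(S_5\times S_3)$ & $(2^{1+6}\times2^4).A_8$ & $11385$ & $532$\\
$\mathrm{Co}_1$ & $7^2{:}(3\times2A_4)$ & $5^2{:}2A_5$ & $10^7$ & $10^4$\\
$\mathrm{He}$ & $5^2{:}4A_4$ & $7{:}3\times L_3(2)$ & $119$ & $84$\\
$\mathrm{Ru}$ & $5{:}4\times A_5$ & $A_6.2^2$ & $2639$ & $171$\\
$\mathrm{O'N}$ & $3^4{:}2^{1+4}D_{10}$ & $(3^2{:}4\times A_6).2$ & $5487$ & $216$\\
$\mathrm{Fi}_{22}$ & $2^{10}{:}M_{22}$ & $2^{5+8}{:}(S_3\times A_6)$ & $1053$ & $579$\\
$\mathrm{Fi}_{23}$ & $L_2(23)$ & $S_4(4){:}4$ & $10^6$ & $10^4$\\
$\mathrm{Fi}_{24}'$ & $29{:}14$ & $7{:}6\times A_7$ & $10^{11}$ & $10^5$\\
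$\mathrm{HN}$ & $3^4{:}2(A_4\times A_4).4$ & $3^{1+4}{:}4A_5$ & $6271$ & $772$\\
$\mathrm{Ly}$ & $67{:}22$ & $37{:}18$ & $10^8$ & $10^4$\\
$\mathrm{Th}$ & $31{:}15$ & $S_5$ & $10^8$ & $10^4$\\
$B$ & $47{:}23$ & $L_2(11){:}2$ & $10^{15}$ & $10^7$\\
$M$ & $41{:}40$ & $13^{1+2}{:}(3\times4S_4)$ & $10^{33}$ & $10^{11}$\\
${}^2F_4(2)'$ & $2.[2^8].5.4$ & $2^2.[2^8].S_3$ & $585$ & $29$\\
\bottomrule
\end{tabular}
\caption{Pairs for the sporadic groups and the Tits group, in \textsc{Atlas}
notation.}
\label{tab:sporadic}
\end{table}

\begin{thebibliography}{99}

\bibitem{BHRD} J.~N. Bray, D.~F. Holt and C.~M. Roney-Dougal, \emph{The Maximal
Subgroups of the Low-Dimensional Finite Classical Groups}, LMS Lecture Note
Ser. 407, Cambridge Univ. Press, 2013.

\bibitem{Carter} R.~W. Carter, \emph{Simple Groups of Lie Type}, Wiley, 1972.

\bibitem{ATLAS} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and
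R.~A. Wilson, \emph{Atlas of Finite Groups}, Oxford Univ. Press, 1985.

\bibitem{DM} F. Digne and J. Michel, \emph{Representations of Finite Groups of
Lie Type}, Cambridge Univ. Press, 1991.

\bibitem{GLS3} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification
of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem{Guralnick} R.~M. Guralnick, Subgroups of prime power index in a simple
group, \emph{J. Algebra} 81 (1983), 304--311.

\bibitem{ABC} C. Jansen, K. Lux, R. Parker and R. Wilson, \emph{An Atlas of
Brauer Characters}, Oxford Univ. Press, 1995.

\bibitem{Kourovka} E.~I. Khukhro and V.~D. Mazurov (eds.), \emph{Unsolved
Problems in Group Theory: The Kourovka Notebook}, 21st ed., Novosibirsk, 2026.

\bibitem{Kleidman88} P.~B. Kleidman, The maximal subgroups of the Chevalley
groups $G_2(q)$ with $q$ odd, the Ree groups ${}^2G_2(q)$, and their
automorphism groups, \emph{J. Algebra} 117 (1988), 30--71.

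\bibitem{Kovacs} L.~G. Kov\'acs, Primitive subgroups of wreath products in
product action, \emph{Proc. London Math. Soc.} (3) 58 (1989), 306--322.

\bibitem{LiYang} Li and Yang, preprint dated 19 August 2026, as cited in
\cite{Sater}.

\bibitem{LPS87} M.~W. Liebeck, C.~E. Praeger and J. Saxl, A classification of
the maximal subgroups of the finite alternating and symmetric groups,
\emph{J. Algebra} 111 (1987), 365--383.

\bibitem{LPS88} M.~W. Liebeck, C.~E. Praeger and J. Saxl, On the O'Nan--Scott
theorem for finite primitive permutation groups, \emph{J. Austral. Math. Soc.
Ser.~A} 44 (1988), 389--396.

\bibitem{Ore} O. Ore, Contributions to the theory of groups of finite order,
\emph{Duke Math. J.} 5 (1939), 431--460.

\bibitem{Sater} R. Sater, Finite groups that are the product of every pair of
non-conjugate maximal subgroups are soluble, arXiv:2608.02970 (2026).

\bibitem{Scott} L.~L. Scott, Representations in characteristic $p$, in
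\emph{The Santa Cruz Conference on Finite Groups}, Proc. Sympos. Pure Math. 37,
Amer. Math. Soc., 1980, 319--331.

\bibitem{Suzuki} M. Suzuki, On a class of doubly transitive groups, \emph{Ann.
of Math.} (2) 75 (1962), 105--145.

\bibitem{TT} T.~V. Tikhonenko and V.~N. Tyutyanov, On factorization of finite
almost simple groups by non-conjugate maximal subgroups (Russian), \emph{Sibirsk.
Mat. Zh.} 51 (2010), no.~1.

\bibitem{Wilson} R.~A. Wilson, Maximal subgroups of sporadic groups,
arXiv:1701.02095 (2017).

\end{thebibliography}

\end{document}
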